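\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\title[Delaunay solutions via an invariant cone]{Delaunay solutions to the critical fractional Hartree equation via an invariant cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the critical fractional Hartree equation in the punctured space has Delaunay solutions of every sufficiently large period. Andrade, Feng, Piccione and Yang obtained this result under a lower bound on the Riesz exponent, which we remove. In Emden--Fowler variables, the integral form of the equation preserves a cone of positive functions with bounded logarithmic derivative. A quotient attains its maximum on this cone by the Arzel\`a--Ascoli theorem, and a single variation shows that the maximizer yields a solution. We also reprove the radial symmetry of singular solutions by a pointwise argument.
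\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.}
Solutions that are periodic in the logarithm of the radius are the basic models for isolated singularities of conformally invariant equations. We look for such solutions of
\begin{equation}\label{P}\tag{$\mathcal{P}_{n,s,\alpha}$}
(-\Delta)^s u=(\cR_\alpha*u^{p})\,u^{p-1}\quad{\rm in}\quad\R^n\setminus\{0\},
\qquad p=\frac{n+\alpha}{n-2s},
\end{equation}
where $\cR_\alpha(x)=|x|^{\alpha-n}$. Since both sides are nonlocal, there is no phase plane to work in. Andrade, Feng, Piccione and Yang \cite{AFPY} therefore minimize a quotient over a periodic Sobolev space. Much of their work goes into proving that the minimizer is bounded, positive and smooth, and the boundedness step restricts the range of $\alpha$. Our aim is to pose the problem on a set of functions for which boundedness, positivity and compactness are automatic.

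\medskip
\noindent{\bf Setting and notation.}
Throughout, $n\geqslant2$, $s\in(0,1)$ and $\alpha\in(0,n)$, so that $p>1$. Let $L_s$ be the space of functions $w$ with $\int_{\R^n}|w|(1+|x|)^{-n-2s}\,\ud x<\infty$, and let
\[
(-\Delta)^sw(y)=\kappa_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{w(y)-w(z)}{|y-z|^{n+2s}}\,\ud z
\]
be normalized to have symbol $|\xi|^{2s}$. A \emph{solution} of \eqref{P} is a function in $\mathcal C^{1,1}_{\loc}(\R^n\setminus\{0\})\cap L_s$ that satisfies the equation pointwise. The singularity of a positive solution is \emph{removable} if it extends to a positive $\mathcal C^{1,1}_{\loc}$ solution on $\R^n$. We use two classical facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} If $w\in L_s$ is $\mathcal C^{1,1}_{\loc}$ in an open set, then in that set $(-\Delta)^sw$ is continuous and represents the distribution $\varphi\mapsto\int w\,(-\Delta)^s\varphi$; see \cite[Proposition~2.4]{Silvestre}.
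\item\label{F2} For $0<\beta<n$, the Fourier transform of $\cR_\beta$ is a positive multiple of $|\xi|^{-\beta}$. There is $d_{n,s}>0$ such that $d_{n,s}\cR_{2s}*(-\Delta)^s\varphi=\varphi$ for all $\varphi\in\mathcal C_c^\infty(\R^n)$; see \cite[Chapter~V, \S1]{Stein} and \cite[\S2]{Silvestre}.
\end{enumerate}

\medskip
\noindent{\bf Main results.}
The first statement is \cite[Theorem~1.1]{AFPY}. It explains why only radial singular solutions need to be considered.

\begin{theorem}[Radial symmetry]\label{thm:sym}
Every positive solution of \eqref{P} whose singularity is not removable is a nonincreasing function of $|x|$.
\end{theorem}

The second statement is the main theorem. Its proof does not use the first.

\begin{theorem}[Existence of Delaunay solutions]\label{thm:main}
Let $n\geqslant2$, $s\in(0,1)$ and $\alpha\in(0,n)$. For each $T\geqslant1$ there is a positive $T$-periodic function $v_T\in\mathcal C^\infty(\R)$ such that
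\[
u(x)=|x|^{-\frac{n-2s}{2}}v_T(\ln|x|)
\]
solves \eqref{P}. With constants $c,C>0$ depending only on $n,s,\alpha$, one has
\begin{equation}\label{eq:minmax}
\min v_T\leqslant C\,T^{-\frac1{2p}}\qquad{\rm and}\qquad\max v_T\geqslant c.
\end{equation}
In particular, $v_T$ is nonconstant for all $T\geqslant T_0(n,s,\alpha)$.
\end{theorem}

This contains \cite[Theorem~1.2]{AFPY}, which assumes in addition that
\[
\alpha>\alpha_*=\max\Big\{0,\frac{n(1-6s)+8s^2}{2n-1-2s}\Big\}.
\]
Whether this assumption can be dropped is the first open problem of \cite{AFPY}.

\medskip
\noindent{\bf Ideas of the proofs.}
For Theorem~\ref{thm:sym} we move spheres centered away from the origin, as in \cite{CJSX,AFPY}, but we work with the singular integral itself, in the manner of Chen, Li and Zhang \cite{CLZ}. We compare $u$ with its Kelvin transform inside the sphere, where $u$ is regular. One maximum principle for sets of small measure, of the kind found in \cite{BN,JW}, both starts and continues the motion.

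For Theorem~\ref{thm:main} we write the equation as $v=G*N(v)$, where $N(v)=(K_\alpha*v^p)v^{p-1}$ and the kernels $G$ and $K_\alpha$ are integrable. Let $\cM_\gamma$ be the cone of positive periodic functions with $|(\ln f)'|\leqslant\gamma$. Riesz potentials preserve radial monotonicity, and at the critical exponent this implies
\[
\cM_{\frac{n+2s}2}\xrightarrow{\ G*\ }\cM_{\frac{n-2s}2}\xrightarrow{\ N\ }\cM_{\frac{n+2s}2}.
\]
Modulo scalar multiples the first cone is compact in the uniform norm, so the natural quotient has a maximizer $f$ in it. The segment from $f$ to $N(G*f)$ stays in the cone, and differentiating along it gives the equation. Smoothness then follows from the inverse function theorem. The extension problem, kernel asymptotics, Sobolev and Hardy--Littlewood--Sobolev inequalities, De Giorgi iteration, and H\"older and Schauder estimates of \cite{AFPY} are not needed.

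\medskip
\noindent{\bf Related results.}
For the fractional Yamabe equation, Delaunay solutions were constructed by DelaTorre, del Pino, Gonz\'alez and Wei \cite{DDGW}. Like \cite{AFPY}, we follow them in excluding constants by means of a localized test function. The use of the integral equation and of a dual quotient is due to Jin and Xiong \cite{JX}, who treated pure power nonlinearities of all orders. For the recent classification in that case, see \cite{ADKRWY} and its references. For the Hartree equation with $s=1$, Feng and Yang \cite{FY} determined all possible least periods, constructing the solutions by bifurcation and degree theory. Gu, Jevnikar and Yang \cite{GJY} extended the symmetry theorem of \cite{AFPY} to weak solutions and singular sets of zero capacity, using moving planes and energy estimates.

The principle that a critical point relative to an invariant convex set solves the unconstrained equation is well known. It was used with cones of monotone functions in \cite{ST,BNW} and stated abstractly by Moameni \cite{Moameni}. The closest instance to ours is the work of Herrmann and Matthies \cite{HM} on unimodal solutions of convolution equations. The inequality $|v'|\leqslant\frac{n-2s}2v$ appears as an a priori estimate for solutions of the related equations in \cite[(2.4)]{ADKRWY} and \cite[Proposition~2.4]{FY}. Our contribution is the observation that it defines an invariant cone for \eqref{P}, and so can be imposed from the outset. The smoothness argument is a version of the parameter trick of Angenent \cite{Angenent}.

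\medskip
\noindent{\bf Open problems.}
As in \cite{AFPY}, we do not assert that $T$ is the least period of $v_T$, and we do not identify the optimal $T_0$. It would be interesting to extend the sharp period bound and the classification results of \cite{FY} to $s<1$.

\medskip
\noindent{\bf Organization.}
Theorem~\ref{thm:sym} is proved in \S\ref{sec:sym}, which a reader interested only in existence may skip. The convolution equation and its invariant cone are the subject of \S\ref{sec:reform}. Smoothness is treated in \S\ref{sec:reg}, and \S\ref{sec:max} contains the variational argument and the proof of Theorem~\ref{thm:main}.

\medskip
\noindent{\bf Notation.}
\begin{itemize}[leftmargin=2em]
\item[--] $a=\frac{n-2s}{2}$ and $b=\frac{n+2s}{2}$;
\item[--] $f^{[\gamma]}(x)=|x|^{-\gamma}f(\ln|x|)$ for $f:\R\to\R$ and $x\in\R^n\setminus\{0\}$;
\item[--] $X$ is the Banach space of continuous $T$-periodic real functions with the uniform norm;
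\item[--] $X_+\subset X$ is the open set of strictly positive functions;
\item[--] $\|\cdot\|_1$ is the norm of $L^1(\R)$, and one-dimensional convolutions are taken over $\R$.
\end{itemize}

\section{Global singular solutions}\label{sec:sym}

In this section, $u$ is as in Theorem~\ref{thm:sym}. By \ref{F1}, the potential $W:=\cR_\alpha*u^p=u^{1-p}(-\Delta)^su$ is continuous away from the origin.

\subsection{Kelvin transform}
Fix $x\neq0$. For $0<\lambda<|x|$, put $B=B_\lambda(x)$ and
\[
y^*=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad
w_\lambda(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{n-2s}w(y^*),\qquad
\varrho(y,z)=\frac{|z-x|\,|y-z^*|}{\lambda}.
\]
Expanding the squares gives
\begin{equation}\label{eq:rho}
\varrho(y,z)^2-|y-z|^2=\lambda^{-2}\big(\lambda^2-|y-x|^2\big)\big(\lambda^2-|z-x|^2\big),
\end{equation}
so $\varrho(y,z)>|y-z|$ for $y,z\in B$. The map $w\mapsto w_\lambda$ is an involution of $L_s$. For $y\notin\{x,0^*\}$ we have the standard identities
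\[
(-\Delta)^su_\lambda(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{n+2s}\big((-\Delta)^su\big)(y^*),\qquad
(\cR_\alpha*u_\lambda^p)(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{n-\alpha}W(y^*).
\]
The first is \cite[Proposition~A.1]{RS} for test functions, and passes to $u$ by duality and \ref{F1}. The second is the substitution $z\mapsto z^*$, whose Jacobian is $(\lambda/|z-x|)^{2n}$. Hence $u_\lambda$ satisfies the Hartree equation outside the two points $x,0^*\in B$.

Set $D=u-u_\lambda$ and $B'=B\setminus\{x,0^*\}$. We subtract the two equations and substitute $z\mapsto z^*$ in the integrals over $\R^n\setminus B$. For $y\in B'$ this gives
\begin{equation}\label{eq:diff}
\begin{split}
(-\Delta)^sD(y)={}&W(y)\big(u^{p-1}-u_\lambda^{p-1}\big)(y)\\
&+u_\lambda^{p-1}(y)\int_B\big(|y-z|^{\alpha-n}-\varrho(y,z)^{\alpha-n}\big)\big(u^p-u_\lambda^p\big)(z)\,\ud z.
\end{split}
\end{equation}
If $\phi\in L_s$ is $\mathcal C^{1,1}$ near $y\in B'$ and $\phi_\lambda=-\phi$, the same substitution gives
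\begin{equation}\label{eq:fold}
\frac{(-\Delta)^s\phi(y)}{\kappa_{n,s}}
=\mathrm{P.V.}\int_B\Big(\frac{\phi(y)-\phi(z)}{|y-z|^{n+2s}}+\frac{\phi(z)}{\varrho(y,z)^{n+2s}}\Big)\ud z
+\int_{\R^n\setminus B}\frac{\phi(y)}{|y-z|^{n+2s}}\,\ud z.
\end{equation}

\subsection{Symmetry by moving spheres}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Fix $0<R<|x|$. For $\lambda\in(0,R]$, let $\Omega_\lambda=\{y\in B':u(y)>u_\lambda(y)\}$. The constants below do not depend on $\lambda$.

\medskip
\noindent{\bf Claim 1:} {\it There is $\delta>0$ such that each $\Omega_\lambda$ is empty or has measure at least $\delta$.}

Suppose that $\Omega_\lambda\neq\emptyset$. The functions $u$, $1/u$ and $W$ are bounded on $\overline{B_R(x)}$, so $m:=\sup_{B'}D$ is positive and finite. For $q>0$ we have $u^q-u_\lambda^q\leqslant\max\{1,q\}\,u^{q-1}D$ in $\Omega_\lambda$, because $1-\theta^q\leqslant\max\{1,q\}(1-\theta)$ on $[0,1]$; compare \cite[Lemma~2.8]{GJY}. The integrand in \eqref{eq:diff} is nonpositive outside $\Omega_\lambda$, so
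\begin{equation}\label{eq:upper}
(-\Delta)^sD\leqslant Cm\quad{\rm in}\quad\Omega_\lambda.
\end{equation}

To produce a maximum point, let $h(y)=1+|y|^{2s-n}$. Then
\[
h_\lambda(y)=(\lambda/|y-x|)^{n-2s}+\varrho(0,y)^{2s-n}.
\]
By \eqref{eq:rho}, $\varrho(0,y)<|y|$ in $B'$, and $\varrho(0,y)=\varrho(y,0)=|x|\,|y-0^*|/\lambda$. Thus $\psi=h_\lambda-h$ is positive in $B'$ and tends to $+\infty$ at $x$ and $0^*$. By \ref{F2}, $(-\Delta)^s\psi=0$ in $B'$.

The function $\phi=D-\varepsilon\psi$ satisfies $\phi_\lambda=-\phi$, vanishes on $\partial B$, and tends to $-\infty$ at $x$ and $0^*$. For small $\varepsilon>0$, it therefore attains its maximum over $B'$ at some $y\in\Omega_\lambda$, with $\phi(y)\geqslant m/2$. The first integrand in \eqref{eq:fold} is nonnegative where $\phi(z)>0$. It is at least $\phi(y)|y-z|^{-n-2s}$ where $\phi(z)\leqslant0$, and in particular on $B'\setminus\Omega_\lambda$. Hence
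\[
(-\Delta)^sD(y)=(-\Delta)^s\phi(y)\geqslant\frac{\kappa_{n,s}m}2\int_{\R^n\setminus\Omega_\lambda}\frac{\ud z}{|y-z|^{n+2s}}\geqslant c\,m\,|\Omega_\lambda|^{-\frac{2s}n}.
\]
The last step holds because at least half of the ball with center $y$ and volume $2|\Omega_\lambda|$ lies outside $\Omega_\lambda$. Comparison with \eqref{eq:upper} proves the claim.

\medskip
\noindent{\bf Claim 2:} {\it If $\Omega_\lambda$ is empty, then $D<0$ in $B'$.}

Suppose that $D(y)=0$ at some $y\in B'$. By \eqref{eq:diff} and \eqref{eq:fold},
\[
0\geqslant(-\Delta)^sD(y)=\kappa_{n,s}\int_B|D(z)|\big(|y-z|^{-n-2s}-\varrho(y,z)^{-n-2s}\big)\,\ud z.
\]
So $D=0$ in $B'$, and $D_\lambda=-D$ gives $u=u_\lambda$ outside $\{0,x,0^*\}$. But $u_\lambda$ is a positive $\mathcal C^{1,1}$ solution near the origin. The singularity is then removable, a contradiction.

\medskip
Let $\Lambda=\{\lambda\in(0,R]:\Omega_\lambda=\emptyset\}$. This set contains all small $\lambda$ by Claim~1, and it is closed in $(0,R]$ by continuity. If $\lambda\in\Lambda$, Claim~2 shows that $\mathbf 1_{\Omega_\mu}\to0$ almost everywhere as $\mu\to\lambda$. Then $|\Omega_\mu|\to0$, so $\Lambda$ is also open, by Claim~1. As $R$ was arbitrary, $u\leqslant u_\lambda$ in $B'$ whenever $0<\lambda<|x|$.

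Finally, let $y\neq z$ with $0<|z|\leqslant|y|$. For $t>0$, choose $x=y+t(y-z)$ and $\lambda^2=t(t+1)|y-z|^2$. Then $|x|^2-\lambda^2=|y|^2+t(|y|^2-|z|^2)>0$, $y\in B'$ and $y^*=z$. Therefore $u(y)\leqslant(1+1/t)^{a}u(z)$. Letting $t\to\infty$ gives $u(y)\leqslant u(z)$, which proves the theorem.
\end{proof}

\section{Reformulation as a convolution equation}\label{sec:reform}

We now turn to Theorem~\ref{thm:main} and fix a period $T>0$.

\subsection{Periodic formulation}
For $0<\beta<n$, define the positive even kernel
\[
K_\beta(t)=\int_{\mathbb S^{n-1}}(2\cosh t-2\sigma_1)^{-\frac{n-\beta}2}\,\ud\sigma.
\]
Since $|e^t\mathbf e_1-e^\tau\sigma|^2=e^{t+\tau}(2\cosh(t-\tau)-2\sigma_1)$, polar coordinates give
\begin{equation}\label{eq:EF}
\cR_\beta*f^{[\frac{n+\beta}2]}=(K_\beta*f)^{[\frac{n-\beta}2]}
\end{equation}
for measurable $f\geqslant0$. Taking $f=1$, we find
\[
\|K_\beta\|_1=\int_{\R^n}|\mathbf e_1-y|^{\beta-n}|y|^{-\frac{n+\beta}2}\,\ud y<\infty.
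\]
So \eqref{eq:EF} also holds for bounded $f$ of either sign, and convolution with $K_\beta$ is a bounded operator on $X$. The equation we shall solve is
\begin{equation}\label{eq:conv}
v=G*N(v),\qquad{\rm where}\quad G=d_{n,s}K_{2s}\quad{\rm and}\quad N(v)=(K_\alpha*v^p)\,v^{p-1}.
\end{equation}
The value of $p$ enters through the identities
\begin{equation}\label{eq:exp}
pa=\frac{n+\alpha}2\qquad{\rm and}\qquad\frac{n-\alpha}2+(p-1)a=b.
\end{equation}

\begin{lemma}[Return to the punctured space]\label{lem:return}
If $v\in X_+$ is a smooth solution of \eqref{eq:conv}, then $u=v^{[a]}$ solves \eqref{P}.
\end{lemma}

\begin{proof}
We have $u\in L_s$ because $u\leqslant C|x|^{-a}$. By \eqref{eq:EF} and \eqref{eq:exp}, the function $F=(\cR_\alpha*u^p)u^{p-1}$ equals $N(v)^{[b]}$. By \eqref{eq:EF} with $\beta=2s$, equation \eqref{eq:conv} says that $u=d_{n,s}\cR_{2s}*F$. For $\varphi\in\mathcal C_c^\infty(\R^n)$ we have $|(-\Delta)^s\varphi|\leqslant C(1+|x|)^{-n-2s}$, so Fubini's theorem and \ref{F2} give $\int u\,(-\Delta)^s\varphi=\int F\varphi$. By \ref{F1}, $(-\Delta)^su=F$ pointwise away from the origin.
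\end{proof}

\begin{lemma}[Positivity of the quadratic form]\label{lem:Q}
The symmetric bilinear form $Q(f,g)=\int_0^Tf\,(G*g)\,\ud t$ satisfies $Q(f,f)\geqslant0$ for all $f\in X$.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal C_c^\infty(\R)$, \eqref{eq:EF} and \ref{F2} give
\[
|\mathbb S^{n-1}|\int_\R\phi\,(G*\phi)\,\ud t=d_{n,s}\int_{\R^n}\phi^{[b]}\,\big(\cR_{2s}*\phi^{[b]}\big)\,\ud x\geqslant0.
\]
As $G\in L^1(\R)$, the left side is nonnegative for every $\phi\in L^2(\R)$. Take $\phi=f\mathbf 1_{(0,kT)}$ and let $k\to\infty$. By dominated convergence,
\[
0\leqslant\int_\R G(\tau)\,\frac1k\int_\R\phi(t)\phi(t-\tau)\,\ud t\,\ud\tau\longrightarrow\int_\R G(\tau)\int_0^Tf(t)f(t-\tau)\,\ud t\,\ud\tau=Q(f,f).\qedhere
\]
\end{proof}

\subsection{The invariant cone}
For $\gamma>0$, consider the convex cone
\[
\cM_\gamma=\big\{f\in X_+:\ f(t)\leqslant e^{\gamma|t-\tau|}f(\tau)\ \text{for all }t,\tau\in\R\big\}.
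\]
A function $f\in X_+$ belongs to $\cM_\gamma$ exactly when $\ln f$ is $\gamma$-Lipschitz. Hence, if $f\in\cM_\gamma$, $g\in\cM_{\gamma'}$ and $q>0$, then $fg\in\cM_{\gamma+\gamma'}$ and $f^q\in\cM_{q\gamma}$.

\begin{lemma}[Invariance]\label{lem:cone}
If $f\in\cM_b$, then $N(G*f)\in\cM_b$.
\end{lemma}

\begin{proof}
We first show that, for $0<\beta<n$,
\begin{equation}\label{eq:map}
g\in\cM_{\frac{n+\beta}2}\quad\Longrightarrow\quad K_\beta*g\in\cM_{\frac{n-\beta}2}.
\end{equation}
Write $\check g(t)=g(-t)$. Separating the cases $t>\tau$ and $t<\tau$, we see that $g\in X_+$ lies in $\cM_\gamma$ if and only if $g^{[\gamma]}$ and $\check g^{[\gamma]}$ are both nonincreasing in $|x|$. Now, the convolution of two nonnegative radially nonincreasing functions on $\R^n$ is radially nonincreasing. Indeed, the layer-cake formula reduces this to the fact that $|B_r(0)\cap B_{r'}(x)|$ is nonincreasing in $|x|$. Applying \eqref{eq:EF} to $g$ and to $\check g$, and using that $K_\beta$ is even, we obtain \eqref{eq:map}.

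Let $v=G*f$. By \eqref{eq:map}, $v\in\cM_a$. By \eqref{eq:exp}, $v^p\in\cM_{(n+\alpha)/2}$, so \eqref{eq:map} gives $K_\alpha*v^p\in\cM_{(n-\alpha)/2}$. Multiplying by $v^{p-1}\in\cM_{(p-1)a}$ and using \eqref{eq:exp} again, we get $N(v)\in\cM_b$.
\end{proof}

\section{Regularity}\label{sec:reg}

Each power $w\mapsto w^q$ is a $\mathcal C^\infty$ map from $X_+$ to $X$, since it is locally given by the binomial series. Thus $N:X_+\to X$ is $\mathcal C^\infty$. Together with the integrability of $G$, this is all we need.

\begin{proposition}[Smoothness]\label{prop:smooth}
Every solution $v\in X_+$ of \eqref{eq:conv} belongs to $\mathcal C^\infty(\R)$.
\end{proposition}

\begin{proof}
Choose $\eta\in\mathcal C_c^\infty(\R)$ with $\|G-\eta\|_1\,\|N'(v)\|_{X\to X}<1$, and set
\[
\Psi(w)=w-(G-\eta)*N(w).
\]
Then $\|\Psi'(v)-\mathrm{Id}\|<1$. By the inverse function theorem, $\Psi$ is a $\mathcal C^\infty$ diffeomorphism from a neighborhood of $v$ onto an open subset of $X$. For small $|\tau|$, the translate $v(\cdot+\tau)$ lies in this neighborhood, and \eqref{eq:conv} gives
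\[
v(\cdot+\tau)=\Psi^{-1}\big(\eta(\cdot+\tau)*N(v)\big).
\]
The right side is a $\mathcal C^\infty$ function of $\tau$ with values in $X$. Evaluating at any $t\in\R$ shows that $v$ is smooth near $t$.
\end{proof}

\section{Maximization problem}\label{sec:max}

\subsection{Variational formulation}
For $v,f\in X_+$, define
\[
\mathcal H(v)=\int_0^T(K_\alpha*v^p)\,v^p\,\ud t\qquad{\rm and}\qquad
\mathscr J(f)=\frac{\mathcal H(G*f)}{Q(f,f)^p},
\]
and put $M(T)=\sup_{\cM_b}\mathscr J$. Both functionals are positive and smooth on $X_+$, and $\mathscr J$ is homogeneous of degree zero. Since $K_\alpha$ is even, $\mathcal H'(v)w=2p\int_0^TN(v)\,w\,\ud t$.

\begin{lemma}[A maximizer yields a solution]\label{lem:max}
For every $T>0$, equation \eqref{eq:conv} has a solution $v\in X_+$ with $\mathcal H(v)=M(T)^{-1/(p-1)}$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem applied to $\ln f$, the set $\{f\in\cM_b:f(0)=1\}$ is a compact subset of $X_+$. So $M(T)$ is attained at some $f\in\cM_b$. Put $v=G*f$. Since $p>1$, we may multiply $f$ by a positive constant to arrange that
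\[
\mathcal H(v)=Q(f,f)=:E.
\]
Then $M(T)=E^{1-p}$, which is the asserted value of $\mathcal H(v)$.

Let $h=N(v)-f$. By Lemma~\ref{lem:cone} and convexity, $f+\varepsilon h\in\cM_b$ for $0\leqslant\varepsilon\leqslant1$. Therefore
\[
0\geqslant\frac{\ud}{\ud\varepsilon}\Big|_{\varepsilon=0}\ln\mathscr J(f+\varepsilon h)
=\frac{2p}{E}\big(Q(N(v),h)-Q(f,h)\big)=\frac{2p}{E}\,Q(h,h).
\]
By Lemma~\ref{lem:Q}, $Q(h,h)=0$, and the Cauchy--Schwarz inequality for the nonnegative form $Q$ gives $Q(g,h)=0$ for all $g\in X$. Taking $g=G*h$, we get $G*h=0$, that is, $G*N(v)=v$.
\end{proof}

\subsection{A bound independent of the period}

\begin{lemma}[Test function]\label{lem:test}
One has $\inf_{T\geqslant1}M(T)>0$.
\end{lemma}

\begin{proof}
The function $f(t)=e^{-b\operatorname{dist}(t,T\mathbb Z)}$ belongs to $\cM_b$. As $f\leqslant1$,
\[
Q(f,f)\leqslant\|G\|_1\int_0^Tf\,\ud t\leqslant\frac2b\,\|G\|_1.
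\]
As $f(t)\geqslant e^{-b|t|}$, we have $G*f\geqslant w:=G*e^{-b|\cdot|}>0$. For $T\geqslant1$ it follows that
\[
\mathcal H(G*f)\geqslant\int_0^1(K_\alpha*w^p)\,w^p\,\ud t>0.
\]
Neither bound depends on $T$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $T\geqslant1$, let $v_T$ be the solution from Lemma~\ref{lem:max}. It is smooth by Proposition~\ref{prop:smooth}, and $u=v_T^{[a]}$ solves \eqref{P} by Lemma~\ref{lem:return}. By Lemma~\ref{lem:test},
\[
T\,\|K_\alpha\|_1(\min v_T)^{2p}\leqslant\mathcal H(v_T)=M(T)^{-\frac1{p-1}}\leqslant C(n,s,\alpha).
\]
On the other hand, \eqref{eq:conv} gives
\[
\max v_T\leqslant\|G\|_1\|K_\alpha\|_1(\max v_T)^{2p-1}.
\]
Since $p>1$, these two inequalities prove \eqref{eq:minmax}. Consequently $\min v_T<\max v_T$ for all sufficiently large $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKRWY}
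J.~H. Andrade, A.~DelaTorre, T.~K\"onig, J.~Ratzkin, J.~Wei and H.~Yang,
Classification of Delaunay-type singular solutions to higher-order fractional Yamabe equations,
preprint (2026), arXiv:2612.27151.

\bibitem{AFPY}
J.~H. Andrade, T.~Feng, P.~Piccione and M.~Yang,
Delaunay solutions to the fractional Hartree equation with critical growth,
preprint (2026), arXiv:2608.12734.

\bibitem{Angenent}
S.~B. Angenent, Nonlinear analytic semiflows,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990), 91--107.

\bibitem{BN}
H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method,
\emph{Bol. Soc. Brasil. Mat.} {\bf 22} (1991), 1--37.

\bibitem{BNW}
D.~Bonheure, B.~Noris and T.~Weth, Increasing radial solutions for Neumann problems without growth restrictions,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 29} (2012), 573--588.

\bibitem{CJSX}
L.~Caffarelli, T.~Jin, Y.~Sire and J.~Xiong, Local analysis of solutions of fractional semi-linear elliptic equations with isolated singularities,
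\emph{Arch. Ration. Mech. Anal.} {\bf 213} (2014), 245--268.

\bibitem{CLZ}
W.~Chen, Y.~Li and R.~Zhang, A direct method of moving spheres on fractional order equations,
\emph{J. Funct. Anal.} {\bf 272} (2017), 4131--4157.

\bibitem{DDGW}
A.~DelaTorre, M.~del Pino, M.~d.~M. Gonz\'alez and J.~Wei, Delaunay-type singular solutions for the fractional Yamabe problem,
\emph{Math. Ann.} {\bf 369} (2017), 597--626.

\bibitem{FY}
T.~Feng and M.~Yang, Classification and nondegeneracy for the critical Hartree equation with an isolated singularity,
preprint (2026), arXiv:2612.30506.

\bibitem{GJY}
G.~Gu, A.~Jevnikar and Z.~Yang, On symmetry and monotonicity of singular solutions to critical fractional Hartree equations,
preprint (2026), arXiv:2611.05525.

\bibitem{HM}
M.~Herrmann and K.~Matthies, Nonlinear and nonlocal eigenvalue problems: variational existence, decay properties, approximation, and universal scaling limits,
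\emph{Nonlinearity} {\bf 33} (2020), 4046--4074.

\bibitem{JW}
S.~Jarohs and T.~Weth, Symmetry via antisymmetric maximum principles in nonlocal problems of variable order,
\emph{Ann. Mat. Pura Appl.} {\bf 195} (2016), 273--291.

\bibitem{JX}
T.~Jin and J.~Xiong, Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 38} (2021), 1167--1216.

\bibitem{Moameni}
A.~Moameni, A variational principle for problems with a hint of convexity (2017), arXiv:1705.08348.

\bibitem{RS}
X.~Ros-Oton and J.~Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary,
\emph{J. Math. Pures Appl.} {\bf 101} (2014), 275--302.

\bibitem{ST}
E.~Serra and P.~Tilli, Monotonicity constraints and supercritical Neumann problems,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 28} (2011), 63--74.

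\bibitem{Silvestre}
L.~Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator,
\emph{Comm. Pure Appl. Math.} {\bf 60} (2007), 67--112.

\bibitem{Stein}
E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}
\end{document}
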